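\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[OT2,T1]{fontenc}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sh}{\mathalpha}{cyrletters}{"58}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\fr}{Fr}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\en}{End}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lie}{Lie}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
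\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\s}{{}^\sigma\!}
\newcommand{\n}{{}^\nu\!}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\sub}{\subseteq}

\begin{document}

\title[$L$-ratios and Manin ideals]{On $L$-ratios of modular abelian varieties and Manin ideals of $\Q$-curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a number field $K$ whose $L$-function is a product of $L$-functions of weight $2$ newforms, for instance a $\Q$-curve completely defined over a quadratic field, and let $\Omega(A/K)$ be its archimedean period. We prove unconditionally that $t^2\cdot L(A/K,1)/\Omega(A/K)$ is an integer, where $t$ is the greatest common divisor of the numbers of points of $A$ modulo the odd, unramified rational primes of good reduction. We then study the generalized Manin conjecture of Gonz\'alez and Lario, on which the earlier bound for quadratic $\Q$-curves depends. We show that it holds at every unramified prime $p\geq 5$, whatever the reduction type, and that it fails at ramified primes, already in level $29$.
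\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety over a number field $K$ and let $\Omega(A/K)$ be its archimedean period. According to the Birch and Swinnerton-Dyer conjecture, the \emph{$L$-ratio} $L(A/K,1)/\Omega(A/K)$ is a rational number whose denominator comes from the torsion points of $A$ and of its dual. A proven bound for this denominator turns a numerical approximation of $L(A/K,1)$ into an exact value, and in particular decides whether it is zero. In this paper we prove such a bound when $A$ is \emph{strongly modular}, meaning that $L(A/K,s)$ is a product of $L$-functions of newforms of weight $2$. This class contains the abelian varieties of $\GL_2$-type over $\Q$, their base changes to abelian number fields, and the non-CM $\Q$-curves completely defined over quadratic fields.

Modular symbols control $L(f,1)$ in terms of the periods of a newform $f$, whereas $\Omega(A/K)$ is defined by means of a N\'eron model. The two normalizations differ by a Manin constant, which therefore appears in the bounds of Agashe and Stein \cite{AS} for optimal quotients of $J_0(N)$, and in the work of Wiersema and Wuthrich \cite{WW} on twists of elliptic curves. For elliptic curves over $\Q$ this difficulty has been removed: after the semistable case was treated by \v{C}esnavi\v{c}ius \cite{Ces}, the conjectures of Manin and of Stevens \cite{Ste} were recently proved by Chi, Liu and Nie \cite{CLN}. In higher dimension, however, the analogues of Manin's conjecture are false \cite{Ces}.

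For a $\Q$-curve $E$, Gonz\'alez and Lario \cite{GL} attached a \emph{Manin ideal} to each parametrization $X_1(N)\to E$. They showed that it is integral and that, for an optimal parametrization, it only involves primes dividing $2N$. They conjectured that it is then trivial. Under this conjecture, Bruin and Ferraguti \cite[Theorem~10.1]{BF} bounded the denominator of the $L$-ratio of a $\Q$-curve completely defined over a quadratic field, in terms of its torsion, its isogeny graph and the effect of an isogeny on an invariant differential. We consider the two questions left open by their work. Is there an unconditional bound, of the size that the BSD conjecture suggests? And is the conjecture of Gonz\'alez and Lario true?

In section \ref{modab} we attach to each tangent vector $v$ of a modular abelian variety $B/\Q$ an element $\pi_v$ of $\Hom(J_1(N),B)\otimes\Q$. The problem is to decide when $\pi_v$ is a true homomorphism. In section \ref{formal} we give conditions under which its expansion at the cusp is integral; these are variants of the theorems of Honda \cite{Hon} and of Deninger and Nart \cite{DN}. In section \ref{constr} we pass from an integral expansion to a homomorphism, using the unbounded denominators theorem of Calegari, Dimitrov and Tang \cite{CDT}. This use of their theorem is due to Chi, Liu and Nie, who credit the idea to Hongbo Yin, and we adapt it to any dimension.

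In section \ref{value} we deduce a bound for the $L$-ratio of a simple variety whose endomorphism ring is a maximal order. The method does not apply to other orders. We get around this in section \ref{complete}, where we show that at each prime the largest period in an isogeny class is attained by a product of varieties with maximal endomorphism rings. Section \ref{manid} treats the Manin ideal. Our results, which are stated in full in Theorems \ref{unram}, \ref{quadratic} and \ref{mainthm}, are the following.

\begin{theorem*}
\begin{enumerate}
\item[i)] Let $A$ be a strongly modular abelian variety over a number field $K$. Let $\ell$ be an odd prime, unramified in $K$, such that $A$ has good reduction at the primes $\mathfrak l$ above $\ell$. Then
$$\Bigl(\prod_{\mathfrak l\mid\ell}|A(\F_{\mathfrak l})|\Bigr)^2\cdot\frac{L(A/K,1)}{\Omega(A/K)}\in\Z.$$
\item[ii)] Let $E$ be a $\Q$-curve without CM over an abelian number field $K$, and let $\pi\colon X_1(N)\to E$ be an optimal parametrization over $K$ attached to a newform. Then the Manin ideal of $\pi$ is prime to every prime $p\geq5$ that is unramified in $K$.
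\item[iii)] Suppose moreover that $K$ is quadratic and that $\res_{K/\Q}E$ is simple. Let $p$ be an odd prime that ramifies in $K$ and such that $E$ has no $K$-isogeny of degree $p$. Then some curve isogenous to $E$ has an optimal parametrization whose Manin ideal is divisible by the prime above $p$.
\end{enumerate}
\end{theorem*}

Part i) requires only point counting, and it is sharp for $X_1(11)$. In section \ref{mainsec} we say how far it falls short of the BSD prediction. In section \ref{exs} we find that the conjecture of Gonz\'alez and Lario fails in level $29$ and for five of the six isogeny classes studied in \cite{BF}. For all six curves we nevertheless obtain unconditional bounds at least as good as the conditional ones.

\section*{Notation and conventions}

Homomorphisms of abelian varieties are defined over the base field, and $\Hom^0=\Hom\otimes\Q$, $\en^0=\en\otimes\Q$. The N\'eron models of $A$, $B$, $E$ are written $\mathcal A$, $\mathcal B$, $\mathcal E$. Newforms are normalized and of weight $2$, and the character of a newform takes the value $0$ at the primes dividing its level. We put $q=e^{2\pi iz}$.

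By $X_1(N)$ we mean the model over $\Q$ that classifies embeddings of $\mu_N$ into an elliptic curve. The cusp $\infty$ is rational, and we use it to map $X_1(N)$ to its Jacobian $J_1(N)$. This curve has a smooth model over $\Z$ whose completion along $\infty$ is given by $\Z[[q]]$; see \cite[proof of Lemma 6.1.6]{CES}.

\section{Modular abelian varieties and their parametrizations}\label{modab}

Let $f=\sum a_n(f)q^n$ be a newform with character $\varepsilon_f$ and coefficient field $F_f$, and let $A_f$ be the corresponding optimal quotient of the modular Jacobian. Then $\dim A_f=[F_f:\Q]$, and the Hecke operators identify $F_f$ with $\en^0(A_f)$; see \cite{Rib}. We normalize them so that they act on differentials as the classical operators act on cusp forms.

\begin{definition}
An abelian variety $B/\Q$ is \emph{modular} if it is isogenous to a product $\prod_iA_{f_i}^{n_i}$, where the $f_i$ are pairwise non-conjugate newforms.
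\end{definition}

An abelian variety $A/K$ is strongly modular if and only if $\res_{K/\Q}A$ is modular \cite{GQ}. If $B$ is modular, then $\en^0(B)=\prod_iM_{n_i}(F_{f_i})$ contains the central elements
$$T_n=(a_n(f_i))_i,\qquad S_p=(\varepsilon_{f_i}(p))_i.$$
By Carayol's theorem \cite{Car}, the primes of bad reduction of $B$ are those dividing the level of some $f_i$, and $L(A_f,s)$ is the product of the $L$-functions of the conjugates of $f$.

\begin{definition}
The \emph{archimedean period} $\Omega(A/K)$ is the volume of $A(K\otimes_\Q\R)$ for the Haar measure that gives covolume $1$ to the lattice $\lie\mathcal A\sub\lie A\otimes_\Q\R$. If $K=\Q$ we write $\Omega(A)$.
\end{definition}

N\'eron models commute with restriction of scalars \cite[7.6/6]{BLR}. For $B=\res_{K/\Q}A$ we thus have $\lie\mathcal B=\lie\mathcal A$ and $\Omega(B)=\Omega(A/K)$. We also have $L(B,s)=L(A/K,s)$; see \cite{Mil}.

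Let $B$ be modular and let $N$ be a common multiple of the levels of the $f_i$. For $\pi\in\Hom^0(J_1(N),B)$, define vectors $v_n\in\lie B$ by requiring that $\pi^*\omega=\sum_n\omega(v_n)q^n\,dq/q$ for every invariant differential $\omega$ on $B$, and put
$$\lambda_\pi(q)=\sum_{n\geq1}\frac{v_n}{n}q^n.$$
This series determines $\pi$. If $\pi$ is a homomorphism, then the induced map $X_1(N)\to B$ is $\exp_B\lambda_\pi(q)$, both formally and analytically.

\begin{lemma}\label{piv}
For every $v\in\lie B$ there is a unique $\pi_v\in\Hom^0(J_1(N),B)$ with $v_n=T_nv$ for all $n$. If $f$ is a newform of level $N$, then every homomorphism $J_1(N)\to B$ that factors through $A_f$ is of this form.
\end{lemma}

\begin{proof}
Every cusp form $h$ satisfies $a_n(h)=a_1(T_nh)$. Hence the quotient map to $A_f$ has $v_n=a_n(f)v_1$. In particular $v_1\neq0$, so $v_1$ is a basis of $\lie A_f$ over $F_f$. Now compose with the elements of $\Hom^0(A_{f_i},B)$ and with the natural maps between modular curves, which preserve $q$.
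\end{proof}

\begin{lemma}\label{frob}
Let $p$ be a prime, and let $\fr$ be the Frobenius endomorphism of the identity component $\mathcal B^0_{\F_p}$. There is an integer $r\geq1$ such that $rT_p,rS_p\in\en(B)$ and
\begin{equation}\label{ES}
rp-rT_p\fr+rS_p\fr^2=0\quad\text{on }\mathcal B^0_{\F_p}.
\end{equation}
If $\mathcal B^0_{\F_p}$ is semiabelian or is killed by $p$, then \eqref{ES} holds for every $r$ such that $rT_p,rS_p\in\en(B)$.
\end{lemma}

\begin{proof}
Let $l\neq p$ be a prime. Let $\rho_f$ be the $l$-adic representation of a newform $f$, normalized so that arithmetic Frobenius elements have the coefficients of $f$ as their traces. In our model of $X_1(N)$, the Eichler--Shimura relation says that $V_l(B)\otimes\overline\Q_l$ is a sum of representations $\rho_f^\vee(1)$, on which $T_n$ acts as $a_n(f)$. By \cite{Car}, the reversed characteristic polynomial of Frobenius on the inertia coinvariants of $\rho_f$ at $p$ is $1-a_p(f)x+\varepsilon_f(p)px^2$. Dualizing, we find that $p-T_p\fr+S_p\fr^2$ vanishes on the inertia invariants of $V_l(B)$, which form the space $V_l(\mathcal B^0_{\F_p})$.

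The left-hand side of \eqref{ES} therefore has unipotent image, so it is killed by a power of $p$. It is zero if $\mathcal B^0_{\F_p}$ is semiabelian. If $\mathcal B^0_{\F_p}$ is killed by $p$, there are no inertia invariants, so that $T_p=S_p=0$ and it is zero again.
\end{proof}

\section{Formal groups}\label{formal}

Let $B$ be modular, fix a prime $p$, and put $\g=\lie\mathcal B\otimes\Z_p$. By a \emph{curve} we mean a point $x\in\mathcal B(\Z_p[[q]])$ with $x(0)=0$. Its logarithm is a power series with coefficients in $\g\otimes\Q_p$. The invariant differentials of $\mathcal B$ are integral, so the part of degree $n$ of the formal logarithm has coefficients in $\frac1n\Z_p$. It follows that
\begin{equation}\label{logsmall}
x\equiv0\bmod p\quad\Longrightarrow\quad\log x\in p\g[[q]].
\end{equation}

Let $\M$ be the set of series $m=\sum_{i\geq0}m_iX^i$ such that $\sum_im_iq^{p^i}$ is the logarithm of a curve. This is the module of $p$-typical curves of Cartier's theory, in logarithmic coordinates. We use the following standard facts (see \cite[\S\S15, 16, 27]{Haz}).

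\begin{enumerate}
\item[(C1)] A series $\sum_{n\geq1}u_nq^n$ is the logarithm of a curve if and only if $\sum_iu_{kp^i}X^i\in\M$ for every $k$ prime to $p$.
\item[(C2)] The set $\M$ is a $\Z_p[[X]]$-module, stable under the Frobenius operator $m\mapsto p(m-m_0)/X$, and the map $m\mapsto m_0$ induces an isomorphism $\M/X\M\simeq\g$.
\end{enumerate}

By functoriality, $\M$ is also stable under $\en(B)$. Put
$$P(X)=1-\frac{T_p}{p}X+\frac{S_p}{p}X^2,\qquad\text{so that}\qquad P(X)^{-1}=\sum_{i\geq0}\frac{T_{p^i}}{p^i}X^i.$$

\begin{proposition}\label{honda}
Suppose that one of the following holds:
\begin{enumerate}
\item[a)] $B$ is isogenous to some $A_f$, and $\en(B)\otimes\Z_p$ is the maximal order of $F_f\otimes\Q_p$;
\item[b)] $T_p,S_p\in\en(B)\otimes\Z_{(p)}$, and $\mathcal B^0_{\F_p}$ is semiabelian or is killed by $p$.
\end{enumerate}
Then $P(X)^{-1}v\in\M$ for every $v\in\g$.
\end{proposition}

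\begin{proof}
Let $m\in\M$ correspond to the curve $x$, and let $r$ be as in Lemma \ref{frob}. Modulo $p$ we have $x(q^p)=\fr x(q)$, so the curve
$$rp\cdot x(q)-rT_p\cdot x(q^p)+rS_p\cdot x(q^{p^2})$$
is zero modulo $p$. The corresponding element of $\M$ is $rpP(X)m$. By \eqref{logsmall} we get
\begin{equation}\label{upper}
rP(X)\M\sub\g[[X]].
\end{equation}

In case b) we can take $r$ prime to $p$. Then $P(X)\M$ is a $\Z_p[[X]]$-submodule of $\g[[X]]$ in which every element of $\g$ occurs as a constant term. By Nakayama's lemma it is equal to $\g[[X]]$, as required.

In case a), put $\OO=\en(B)\otimes\Z_p$. This is a product of discrete valuation rings, and $\g$ is free of rank one over it. Choose a basis $v$, and choose $m\in\M$ with $m_0=v$. Write $m=hv$, where $h\in1+X(F_f\otimes\Q_p)[[X]]$. By (C2) and successive approximation, $\M=\OO[[X]]hv$.

By \eqref{upper}, the series $Ph$ lies in $\OO[[X]][1/p]$. We claim that its inverse does too. For $w\in\lie B$, some non-zero multiple of $\pi_w$ is a homomorphism. By the N\'eron property, that multiple of $\lambda_{\pi_w}$ is the logarithm of a curve, and by (C1) the same multiple of $P^{-1}w$ lies in $\M$. Hence a non-zero multiple of $P^{-1}v$ lies in $\OO[[X]]hv$, which proves the claim.

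On each factor of $\OO$, a unit of $\OO[[X]][1/p]$ is a power of a uniformizer times a unit of $\OO[[X]]$. Since $Ph$ has constant term $1$, it is itself a unit of $\OO[[X]]$. Therefore $\M=\OO[[X]]P^{-1}v$.
\end{proof}

\section{Constructing modular parametrizations}\label{constr}

We need the following case of the unbounded denominators theorem.

\begin{theorem}[{Calegari--Dimitrov--Tang, \cite[Theorem 1.0.1]{CDT}}]\label{cdt}
Let $h$ be a holomorphic function on the upper half plane that is modular of integral weight for a subgroup of finite index in $\SL_2(\Z)$ and meromorphic at the cusps. If $h\in\Z[[q]]$, then $h$ is modular for a congruence subgroup.
\end{theorem}

The proof of the next proposition follows the argument given in \cite{CLN} for elliptic curves.

\begin{proposition}\label{criterion}
An element $\pi\in\Hom^0(J_1(N),B)$ lies in $\Hom(J_1(N),B)\otimes\Z_{(p)}$ if and only if $\lambda_\pi$ is the logarithm of a curve over $\Z_p$.
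\end{proposition}

\begin{proof}
Necessity follows from the N\'eron property, because multiplication by an integer prime to $p$ is an automorphism of the formal group over $\Z_p$. For the converse we may assume that $p^k\pi$ is a homomorphism for some $k$. By necessity at the other primes, the formal point $\exp_B\lambda_\pi(q)$ is then integral at every prime.

Define $\psi(z)=\exp_B\lambda_\pi(q)\in B(\C)$ for $z$ in the upper half plane, and let $\Gamma\sub\SL_2(\Z)$ be the stabilizer of the function $\psi$. For $\gamma\in\Gamma_1(N)$, the difference $\psi(\gamma z)-\psi(z)$ is a constant in $B[p^k]$, given by the periods of cusp forms along $\gamma$. It is additive in $\gamma$, and it vanishes when $\gamma$ is parabolic. So $\Gamma$ has finite index and contains the parabolic elements of $\Gamma_1(N)$.

The scheme $\mathcal B$ is quasi-projective over $\Z$ \cite[6.4/1]{BLR}. Embed it in a projective space over $\Z$, with coordinates chosen so that the zero section is $(1:0:\dots:0)$. The functions $u_i=(X_i/X_0)\circ\psi$ are meromorphic on the compact modular curve of $\Gamma$, and their expansions lie in $\Z[[q]]$. They are algebraic over $\C(j)$, hence over $\Q(j)$, because $\Q((q))$ and $\C$ are linearly disjoint over $\Q$. There is thus a non-zero polynomial $H$ with integer coefficients such that each $H(j)u_i$ is integral over $\Q[j]$, and so holomorphic on the upper half plane.

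For large $a$, Theorem \ref{cdt} applies to the forms $\Delta^aH(j)u_i$ and shows that $\Gamma$ is a congruence subgroup. It contains $-1$ and all conjugates of $\left(\begin{smallmatrix}1&N\\0&1\end{smallmatrix}\right)$, so it contains $\Gamma(N)$ by Wohlfahrt's theorem \cite{Woh}. It also contains $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, so it contains $\Gamma_1(N)$. This means that $\pi$ maps $H_1(X_1(N),\Z)$ into $H_1(B,\Z)$, and therefore $\pi$ is a homomorphism.
\end{proof}

\begin{theorem}\label{param}
Suppose that $B$ and $p$ satisfy condition \textup{a)} or \textup{b)} of Proposition \ref{honda}, and let $v\in\lie B$. Then $\pi_v\in\Hom(J_1(N),B)\otimes\Z_{(p)}$ if and only if $T_nv\in\g$ for all $n$. In case \textup{a)}, this holds if and only if $v\in\g$.
\end{theorem}

\begin{proof}
The derivative of the logarithm of a curve has coefficients in $\g$, which gives one implication. Conversely, suppose that all $T_nv$ lie in $\g$. For $k$ prime to $p$, the series that (C1) attaches to $\lambda_{\pi_v}$ is $k^{-1}P(X)^{-1}T_kv$. It lies in $\M$ by Proposition \ref{honda}, so Proposition \ref{criterion} applies. In case a) the $T_n$ preserve $\g$, since they are algebraic integers.
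\end{proof}

\section{Computing $L(B,1)$}\label{value}

We now combine Theorem \ref{param} with Manin's method \cite{Man} of applying Hecke operators to the path from $\infty$ to $0$.

\begin{proposition}\label{maximal}
Let $f$ be a newform of level $N$. Let $B$ be isogenous to $A_f$, and suppose that $\en(B)$ is the ring of integers of $F_f$. Then for every prime $\ell\nmid2N$ we have
$$|B(\F_\ell)|^2\cdot L(B,1)\in\Omega(B)\Z.$$
\end{proposition}

\begin{proof}
Let $\Lambda\sub\lie B\otimes\C$ be the period lattice, let $\Lambda^+$ be its subgroup of real elements, and put $\Lambda'=\{x+\overline x:x\in\Lambda\}$. The identity component of $B(\R)$ is $(\lie B\otimes\R)/\Lambda^+$, and the group of components is $H^1(\C/\R,\Lambda)$. The latter has order $[\Lambda^+:\Lambda']$: indeed $\Lambda\otimes\R$ is a free $\R[\gal(\C/\R)]$-module, so $\Lambda$ has Herbrand quotient $1$. Hence $\Lambda'$ has covolume $\Omega(B)$.

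Let $v\in\lie\mathcal B$. By Theorem \ref{param}, applied at every prime, $\pi_v$ is a homomorphism. Integration of $d\lambda_{\pi_v}$ therefore gives a map
$$I\colon H_1(X_1(N),\text{cusps};\Z)\to\lie B\otimes\C$$
that sends $H_1(X_1(N),\Z)$ into $\Lambda$. It transforms the operators $T_\ell$ and $\dia\ell$ on homology into $T_\ell$ and $S_\ell$, and the involution $\iota\colon z\mapsto-\overline z$ into complex conjugation. These three operators on homology commute with each other. For the path $e=\{\infty,0\}$ we have $I(e)=\mathbf Lv$, where $\mathbf L\in F_f\otimes\R$ has the values at $1$ of the $L$-functions of the conjugates of $f$ as its components.

By the definition of the Hecke operator, $T_\ell e=\dia\ell e+\sum_{|k|<\ell/2}\{\infty,k/\ell\}$. Since $\ell$ is odd, this gives
$$(T_\ell-1-\ell\dia\ell)e=\gamma+\iota\gamma,\qquad\text{where }\gamma=\sum_{0<k<\ell/2}\bigl(\{\infty,k/\ell\}-\dia\ell e\bigr).$$
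The cusps $k/\ell$ in this sum and the cusp $\dia\ell0$ have denominators congruent to $\ell$ modulo $N$, so they coincide on $X_1(N)$. The boundary of $\gamma$ is thus supported on $\infty$ and $\dia\ell\infty$. On these two cusps $T_\ell$ acts as $\ell+\dia\ell$. Therefore $\delta=(T_\ell-\ell-\dia\ell)\gamma$ lies in $H_1(X_1(N),\Z)$, and
$$(T_\ell-\ell-S_\ell)(T_\ell-1-\ell S_\ell)\mathbf Lv=I(\delta)+\overline{I(\delta)}\in\Lambda'.$$

We have shown that the endomorphism $(T_\ell-\ell-S_\ell)(T_\ell-1-\ell S_\ell)\mathbf L$ of $\lie B\otimes\R$ maps $\lie\mathcal B$ into $\Lambda'$. Its determinant is therefore an integer multiple of $\Omega(B)$. We have $\det\mathbf L=L(B,1)$, and the norm of $1-T_\ell+\ell S_\ell$ is $|B(\F_\ell)|$. Finally $\overline{T_\ell}=S_\ell^{-1}T_\ell$, so the complex conjugate of $1-T_\ell+\ell S_\ell$ is $S_\ell^{-1}(\ell-T_\ell+S_\ell)$. The remaining factor thus has norm $\pm|B(\F_\ell)|$ as well.
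\end{proof}

\section{Completing the proof}\label{complete}

To remove the hypothesis on $\en(B)$, we study how the period varies in an isogeny class. The next lemma is an analogue for real periods of the subadditivity of the Faltings height, for which see R\'emond \cite{Rem}. Here we need a divisibility rather than an inequality.

\begin{lemma}\label{exact}
Let $0\to B'\to B\to B''\to0$ be an exact sequence of abelian varieties over $\Q$. Then $\Omega(B')\Omega(B'')/\Omega(B)$ is a positive integer.
\end{lemma}

\begin{proof}
Let $\omega',\omega,\omega''$ be generators of the invariant differentials of top degree on the three N\'eron models. The exact sequence identifies $\omega'\otimes\omega''$ with $c\omega$ for some $c\in\Q^*$. If $k$ is a local field of characteristic zero, then $B(k)\to B''(k)$ is a submersion with kernel $B'(k)$. Its image has some finite index $i_k$, and Fubini's theorem gives
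\begin{equation}\label{fubini}
i_k\cdot|c|_k\cdot\vol B(k)=\vol B'(k)\cdot\vol B''(k).
\end{equation}

First let $k$ be the unramified extension of $\Q_p$ of degree $n$. Then $\vol B(k)=|\mathcal B(\F_{p^n})|\,p^{-n\dim B}$, which is bounded above and away from zero as $n$ grows. The same holds for $B'$ and $B''$. So $|c|_k=|c|_p^n$ is bounded, and $c\in\Z_p$. Since $p$ is arbitrary, $c\in\Z$. Now take $k=\R$ in \eqref{fubini}.
\end{proof}

\begin{proposition}\label{extremal}
Let $B$ be modular and let $p$ be a prime. Then $B$ is isogenous to a product $B^*=\prod_iB_i^{n_i}$ such that $B_i$ is isogenous to $A_{f_i}$, the ring $\en(B_i)$ is the ring of integers of $F_{f_i}$, and
$$\ord_p\bigl(\Omega(B^*)/\Omega(B)\bigr)\geq0.$$
\end{proposition}

\begin{proof}
The abelian varieties isogenous to $B$ are the varieties $B_\Lambda$ attached to the lattices $\Lambda\sub H_1(B,\Q)$ such that $\Lambda\otimes\widehat\Z$ is stable under Galois. The ratio $\Omega(B_\Lambda)/\Omega(B)$ is rational; let $h(\Lambda)$ be its $p$-adic valuation. The isogeny class is finite \cite{Fal}, so $h$ has a maximum. Call $\Lambda$ \emph{extremal} if it attains this maximum.

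For two lattices there is an exact sequence
$$0\to B_{\Lambda_1\cap\Lambda_2}\to B_{\Lambda_1}\times B_{\Lambda_2}\to B_{\Lambda_1+\Lambda_2}\to0,$$
and Lemma \ref{exact} gives
$$h(\Lambda_1\cap\Lambda_2)+h(\Lambda_1+\Lambda_2)\geq h(\Lambda_1)+h(\Lambda_2).$$
Hence a sum of extremal lattices is extremal. Moreover, if $\Lambda$ is extremal and $\alpha\in\en^0(B)^*$, then $\alpha\Lambda$ is extremal, because $B_{\alpha\Lambda}\simeq B_\Lambda$.

The order $\mathfrak O=\prod_iM_{n_i}(\OO_{F_{f_i}})$ is generated as a group by finitely many elements of $\en^0(B)^*$, since any element becomes invertible after adding a large integer. So $\mathfrak O\Lambda$ is extremal whenever $\Lambda$ is. The variety $B^*=B_{\mathfrak O\Lambda}$ has an action of $\mathfrak O$, and the matrix units decompose it in the required way.
\end{proof}

\section{The Manin ideal}\label{manid}

In this section $K$ is an abelian number field with Galois group $G$, and $E/K$ is an elliptic curve without CM. By a \emph{parametrization} we mean a non-constant map $\pi\colon X_1(N)\to E$ over $K$ induced by a homomorphism $(A_f)_K\to E$, where $f$ is a newform of level $N$. It is \emph{optimal} if it does not factor through an isogeny $E'\to E$ of degree greater than $1$. This includes the setting of \cite{GL}, where $K$ is the splitting field of $f$.

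\begin{definition}[\cite{GL}]
The \emph{Manin ideal} $\cc(\pi)$ is defined by
$$\pi^*H^0(\mathcal E,\Omega^1)=\cc(\pi)\cdot\bigl(\pi^*H^0(E,\Omega^1)\cap\OO_K[[q]]\,dq\bigr).$$
\end{definition}

We use the formulation of the conjecture given in \cite[Conjecture 8.4]{BF}.

\begin{conjecture}[Gonz\'alez--Lario]\label{glconj}
If $\pi$ is optimal, then $\cc(\pi)=(1)$.
\end{conjecture}

\subsection{Hecke operators as isogenies}

Let $\pi$ be a parametrization, let $p$ be a prime and put $B=\res_{K/\Q}E$. The irreducible representation $V_p(E)\otimes\overline\Q_p$ of $G_K$ is the restriction of a two-dimensional summand $\rho$ of $V_p(A_f)\otimes\overline\Q_p$. So $V_p(B)\otimes\overline\Q_p$ is the sum of the pairwise non-isomorphic twists $\rho\otimes\chi$, where $\chi$ runs over the characters of $G$. By Faltings' isogeny theorem, $B$ is modular and $E$ is $K$-isogenous to all its conjugates. For $\sigma\in G$, let $\mu_\sigma\colon\s E\to E$ be an isogeny of minimal degree $d_\sigma$. Its kernel is cyclic.

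Under the identification $\Hom(J_1(N)_K,E)=\Hom(J_1(N),B)$, we have $\pi=\pi_v$ for some $v\in\lie B=\lie E$. The ideal $\cc(\pi)$ is generated by the Fourier coefficients of the pullbacks of the N\'eron differentials, so
\begin{equation}\label{content}
\cc(\pi)\lie\mathcal E=\sum_{n\geq1}\OO_K\cdot T_nv.
\end{equation}

We have $\en^0(B)=\bigoplus_\sigma\Hom^0(\s E,E)$. An element $\mu$ of the summand indexed by $\sigma$ acts on $\lie E$ by the $\sigma$-semilinear map $w\mapsto d\mu(\s w)$. The following fact is well known; compare \cite{Rib} and \cite[section 6]{BF}.

\begin{lemma}\label{homog}
Let $\ell$ be a prime that is unramified in $K$, with Frobenius $\sigma\in G$. Then $T_\ell$ lies in $\Hom^0(\s E,E)$ and has degree $|a_\ell(f)|^2\in\Z$. Also $S_\ell$ lies in $\Hom^0({}^{\sigma^2}\!E,E)$ and has degree $0$ or $1$.
\end{lemma}

\begin{proof}
For a character $\chi$ of $G$, let $D_\chi$ be the operator on $V_p(B)\otimes\overline\Q_p=\bigoplus_\tau V_p({}^\tau\!E)\otimes\overline\Q_p$ that multiplies the summand indexed by $\tau$ by $\chi(\tau)$. An element $\mu\in\en^0(B)$ lies in $\Hom^0(\s E,E)$ if and only if $\mu D_\chi=\chi(\sigma)D_\chi\mu$ for all $\chi$. Now $D_\chi$ carries the constituent attached to a newform $f'$ to the one attached to $f'\otimes\chi$. This twist multiplies $a_\ell(f')$ by $\chi(\sigma)$ and $\varepsilon_{f'}(\ell)$ by $\chi(\sigma)^2$, which places $T_\ell$ and $S_\ell$ in the stated summands. An element of degree $d$ in $\Hom^0(\s E,E)$ has determinant $d^{[K:\Q]}$ on $V_p(B)$, and comparing determinants gives the degrees.
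\end{proof}

The $\Z$-span of the coefficients $a_n(f)$ is a ring $\OO_f$, by the duality between the Hecke algebra and cusp forms with integral coefficients \cite[\S12.4]{DI}. It follows that the module \eqref{content} is stable under $T_\ell$ for $\ell$ as in the lemma.

For $g\in G_\Q$ with image $\sigma\in G$, let $M(g)=\mu_\sigma\circ g\in\en(T_pE)$. Then $M(g)$ is not divisible by $p$, and $M(g)hM(g)^{-1}=ghg^{-1}$ on $V_p(E)$ for $h\in G_K$. By Schur's lemma, $M(g)$ is a scalar multiple of $\rho(g)$. If $g$ is a Frobenius element at a prime $\ell\nmid pN$ that is unramified in $K$, then $\det M(g)=\ell d_\sigma$, and so
$$\deg T_\ell=a_\ell(f)^2/\varepsilon_f(\ell)=(\tr M(g))^2/d_\sigma.$$
Let $R\sub\en(T_pE)$ be the order spanned over $\Z_p$ by the image of $G_K$. It is normalized by every $M(g)$. As $g$ runs over the lifts of $\sigma$, the traces $\tr M(g)$ generate the ideal $\tr(M(g)R)$, say $p^{b_\sigma}\Z_p$. By Chebotarev's theorem there is a prime $\ell$ such that
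\begin{equation}\label{cheb}
T_\ell\in\Hom^0(\s E,E)\quad\text{and}\quad\ord_p\deg T_\ell=2b_\sigma-\ord_pd_\sigma.
\end{equation}

\subsection{Unramified primes}

Let $p\geq5$ be unramified in $K$. Let $D\sub G$ be its decomposition group, and let $I\sub G_K$ be an inertia group above $p$. The determinant of $E[p]$ maps $I$ onto $\F_p^*$, so its values on $I$ are not all squares.

Suppose for a moment that $E[p]$ is reducible, with characters $\varphi_1,\varphi_2\colon G_K\to\F_p^*$. They are distinct on $I$, so $R$ contains a non-trivial idempotent. In a suitable basis $e_1,e_2$ of $V_p(E)$ we then have
\begin{equation}\label{eichler}
R=\begin{pmatrix}\Z_p&\Z_p\\p^k\Z_p&\Z_p\end{pmatrix}
\end{equation}
for some $k\geq1$, and the diagonal entries reduce to $\varphi_1$ and $\varphi_2$. Up to homothety, the $R$-stable lattices are $L_i=\Z_pp^{-i}e_1+\Z_pe_2$ for $0\leq i\leq k$. The normalizer of $R$ is $\Q_p^*R^*\cup\Q_p^*WR^*$, where $W=\left(\begin{smallmatrix}0&1\\p^k&0\end{smallmatrix}\right)$. Conjugation by $W$ exchanges $\varphi_1$ and $\varphi_2$.

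If $E[p]$ is reducible, let $G_0\sub G$ be the stabilizer of $\varphi_1$; it has index at most $2$. If $E[p]$ is irreducible, let $G_0=G$.

\begin{lemma}\label{G0}
The group $G_0$ contains $D$. For $\sigma\in G_0$ we have $p\nmid d_\sigma$, and $\ord_{\sigma\p}\cc(\pi)=\ord_\p\cc(\pi)$ for all $\p\mid p$.
\end{lemma}

\begin{proof}
Suppose that $p\nmid d_\sigma$ and $b_\sigma=0$. Then the operator $T_\ell$ in \eqref{cheb} is a $\sigma$-semilinear automorphism of $\lie\mathcal E\otimes\Z_p$ that preserves the module \eqref{content}. So the assertion about $\cc(\pi)$ holds for $\sigma$. It also holds trivially for $\sigma\in D$.

Assume that $E[p]$ is irreducible. Then no $d_\sigma$ is divisible by $p$. If $E[p]$ is absolutely irreducible, then $R=\en(T_pE)$ and every $b_\sigma$ is $0$. Otherwise the image of $R$ in $\en(E[p])$ is a field $\F_{p^2}$. The elements $\sigma$ for which $M(g)$ centralizes this field form a subgroup of index at most $2$. For these, $M(g)$ modulo $p$ lies in the field, and so $b_\sigma=0$. This subgroup does not contain $D$. Indeed, a Frobenius element at $p$ acts on the image of $I$ in $\F_{p^2}^*$ by raising to the $p$-th power, and this image does not consist of scalars. The subgroup and $D$ therefore generate $G$.

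Now assume that $E[p]$ is reducible. The restrictions of $\varphi_1$ and $\varphi_2$ to $I$ are distinct and take values in $\F_p^*$. Each is thus fixed by conjugation by Frobenius, so $D\sub G_0$. For $\sigma\in G_0$ we have $M(g)\in\Q_p^*R^*$. As $M(g)$ is integral and not divisible by $p$, it lies in $R^*$. Hence $p\nmid d_\sigma$ and $b_\sigma=0$.
\end{proof}

\begin{lemma}\label{divide}
Let $\psi\colon E'\to E$ be a $K$-isogeny whose degree is a power of $p$. If $\cc(\pi)\lie\mathcal E\sub d\psi(\lie\mathcal E')$, then $\pi$ factors through $\psi$.
\end{lemma}

\begin{proof}
Put $B'=\res_{K/\Q}E'$. Lemmas \ref{homog} and \ref{G0}, applied to $E'$, show that $T_p$ and $S_p$ are rational multiples of isogenies of degree prime to $p$ and have integral degree. So they lie in $\en(B')\otimes\Z_{(p)}$. The curve $E'$ is isogenous to its conjugates, so it is either semistable at all primes above $p$ or additive at all of them. Since $p$ is unramified, the identity component of $\mathcal B'_{\F_p}$ is accordingly semiabelian or a vector group. Thus $B'$ satisfies condition b) of Proposition \ref{honda}.

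By \eqref{content} and Theorem \ref{param}, the element $\psi^{-1}\pi$ is integral at $p$. It is integral at the other primes because $\deg\psi$ is a power of $p$.
\end{proof}

We call an isogeny \emph{\'etale at $\p$} if it induces an isomorphism on the Lie algebras of the N\'eron models at $\p$. If $\psi$ has degree $p$ and $\p\mid p$, then exactly one of $\psi$ and $\widehat\psi$ is \'etale at $\p$, and the other one multiplies a generator by a uniformizer. When $E[p]$ is reducible, we say that a $K$-isogeny of degree $p$ in the isogeny class of $E$ has \emph{type $i$} if $G_K$ acts on its kernel by $\varphi_i$. Duality exchanges the two types.

\begin{lemma}\label{types}
Suppose that $E[p]$ is reducible, and let $\p\mid p$. Then either all isogenies of type $1$ are \'etale at $\p$, or none is.
\end{lemma}

\begin{proof}
Up to isogenies of degree prime to $p$, the isogenies of type $1$ are given by the inclusions $L_{i-1}\sub L_i$. We may therefore assume that $k\geq2$. Then the curve corresponding to $L_1$ has two stable subgroups of order $p$.

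This curve becomes semistable over the tame extension of $\Q_p^{\mathrm{ur}}$ of some degree $e\in\{1,2,3,4,6\}$. Its $p$-torsion points are rational over the tame extension of degree $\lcm(e,p-1)\leq3(p-1)<p^2-1$. If the reduction were potentially supersingular, then the $p^2-1$ points of order $p$ would lie in the formal group, with positive valuations adding up to $\ord(p)=1$. That is impossible over such an extension. So the reduction is potentially ordinary or potentially multiplicative.

Each curve in the class thus has a canonical subgroup of order $p$, namely the one in the formal group of its semistable model. The inertia group at $\p$ acts on it by a character that does not depend on the curve. Since $\varphi_1$ and $\varphi_2$ differ on inertia, the type of an isogeny determines whether its kernel is canonical. On the Lie algebras of the semistable models, the isogeny has valuation $1$ if the kernel is canonical and $0$ otherwise.

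Finally, as $p\geq5$, a minimal differential over $K_\p$ differs from a generator for the semistable model by an element of valuation in $[0,1)$. This valuation is $\ord_\p(\Delta_{\min})/12$ for potentially good reduction, and $0$ or $1/2$ otherwise. The valuations of the isogeny on the two kinds of models are therefore integers that differ by less than $1$, so they are equal.
\end{proof}

\begin{theorem}\label{unram}
Let $\pi$ be an optimal parametrization, and let $p\geq5$ be unramified in $K$. Then $\cc(\pi)$ is prime to $p$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the set of primes above $p$ that divide $\cc(\pi)$, and let $\Sigma'$ be the set of the other primes above $p$. Suppose that $\Sigma$ is not empty. If $\Sigma'$ were empty, then $\pi$ would factor through multiplication by $p$, by Lemma \ref{divide}. So Lemma \ref{G0} shows that $G_0$ has index $2$, that $E[p]$ is reducible, and that $\Sigma$ and $\Sigma'$ are the two orbits of $G_0$.

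Conjugation by $\sigma\in G$ preserves the type of an isogeny if $\sigma\in G_0$ and changes it otherwise. Moreover $\psi$ is \'etale at $\p$ if and only if $\s\psi$ is \'etale at $\sigma\p$. By Lemma \ref{types} we can therefore number the characters so that, among the primes above $p$, the isogenies of type $1$ are \'etale exactly on $\Sigma'$ and those of type $2$ exactly on $\Sigma$. Choose the basis in \eqref{eichler} accordingly, scaled so that $T_pE=L_i$ for some $i$.

If $i\geq1$, the inclusion $L_{i-1}\sub L_i$ gives an isogeny $\psi\colon E'\to E$ of type $1$. We have $d\psi(\lie\mathcal E')=\prod_{\p\in\Sigma}\p\cdot\lie\mathcal E$, so $\pi$ factors through $\psi$ by Lemma \ref{divide}. This contradicts optimality.

If $i=0$, choose $\sigma\notin G_0$. Then $M(g)\in WR^*$, so $\ord_pd_\sigma=k$. Since $\tr(WR)=p^k\Z_p$, we also have $b_\sigma=k$. The operator $T_\ell$ in \eqref{cheb} is therefore $\mu_\sigma$ times a $p$-adic unit. The $p$-part of the kernel of $\mu_\sigma$ is $L_0/WL_0$, all of whose constituents are $\varphi_2$. So $\mu_\sigma$ is \'etale on $\Sigma$. Now take an element $w$ of the module \eqref{content} that generates $\lie\mathcal E$ at a prime $\p'\in\Sigma'$. Then $T_\ell w$ lies in the same module and generates $\lie\mathcal E$ at $\sigma\p'\in\Sigma$. This contradicts the definition of $\Sigma$.
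\end{proof}

\subsection{Ramified primes}

Let $K$ be quadratic, with $G=\{1,\nu\}$. Let $m=\pm d_\nu$ be the integer such that $\mu_\nu\circ\n\mu_\nu=m$, and assume that $m$ is not a square. This is the setting of \cite{BF}, and it means that $B$ is simple. Then $B$ is isogenous to $A_f$, and $\en(B)=\Z[\sqrt m]$, where $\sqrt m$ is the endomorphism defined by $\mu_\nu$.

\begin{theorem}\label{quadratic}
Let $p$ be a prime at which $\Z[\sqrt m]$ is maximal.
\begin{enumerate}
\item[i)] The map $v\mapsto\pi_v$ is an isomorphism
$$\lie\mathcal E\otimes\Z_{(p)}\to\Hom(J_1(N)_K,E)\otimes\Z_{(p)}.$$
\item[ii)] Suppose that $p\OO_K=\p^2$. If $\pi_v$ is an optimal parametrization of $E$, then $\ord_\p\cc(\pi_v)$ is $1$ if $v\in\p\lie\mathcal E$, and $0$ otherwise.
\item[iii)] Suppose that $p\OO_K=\p^2$ and that $E$ has no $K$-isogeny of degree $p$. Then both values occur for optimal parametrizations of curves isogenous to $E$. In particular, Conjecture \ref{glconj} fails for this isogeny class.
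\end{enumerate}
If $\Z[\sqrt m]$ is maximal at every prime, then $E$ has a parametrization with trivial Manin ideal.
\end{theorem}

If $p$ is odd and $E$ has no $K$-isogeny of degree $p$, then $p\nmid m$, so the maximality hypothesis is automatic in part iii).

\begin{proof}
Part i) follows from Lemma \ref{piv} and Theorem \ref{param}.

For part ii), note that $\sqrt m$ acts semilinearly on $\lie\mathcal E$ and that $\p$ is stable under $\nu$. The lattices $\p^j\lie\mathcal E\otimes\Z_p$ are thus stable under $\Z_p[\sqrt m]$, which contains the $T_n$. By \eqref{content}, for any parametrization $\pi_v$ we get
$$\ord_\p\cc(\pi_v)=\max\{j:v\in\p^j\lie\mathcal E\}.$$
If this number is at least $2$, then $\pi_v$ is divisible by $p$ by part i), so it is not optimal.

For part iii), let $j\in\{0,1\}$, and choose $v\in\p^j\lie\mathcal E$ outside $\p^{j+1}\lie\mathcal E$. After multiplying $v$ by an integer prime to $p$, we may assume that $\pi_v$ is a homomorphism. It is not divisible by $p$. Write $\pi_v=\psi\circ\pi'$ with $\pi'$ optimal. The isogeny $\psi$ is not divisible by $p$, and the class contains no isogeny of degree $p$, so $p\nmid\deg\psi$. Hence $\ord_\p\cc(\pi')=\ord_\p\cc(\pi_v)=j$.

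For the last assertion, let $c$ be the product of $m$, the discriminant of $K$ and the index of $\OO_f$ in $\Z[\sqrt m]$. Choose a primitive vector $v$ of the $\Z$-lattice $\lie\mathcal E$ that generates it at all primes dividing $c$. By part i), $\pi_v$ is a homomorphism. If $p\nmid c$, then $v$ generates $\lie\mathcal E$ at some $\p\mid p$, and $\sqrt m\,v$ generates it at $\nu\p$. So $\cc(\pi_v)=(1)$ by \eqref{content}.
\end{proof}

\section{The main theorem}\label{mainsec}

We return to a strongly modular abelian variety $A$ over a number field $K$. Call a prime $\ell$ \emph{admissible} if it is odd, it is unramified in $K$, and $A$ has good reduction at all primes above it. Put
$$n_\ell=\prod_{\mathfrak l\mid\ell}|A(\F_{\mathfrak l})|,\qquad t=t(A/K)=\gcd\{n_\ell:\ell\text{ admissible}\}.$$
These numbers depend only on the isogeny class of $A$.

\begin{theorem}\label{mainthm}
For every strongly modular abelian variety $A/K$ we have
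$$t^2\cdot\frac{L(A/K,1)}{\Omega(A/K)}\in\Z.$$
In particular, either $L(A/K,1)=0$ or $|L(A/K,1)|\geq\Omega(A/K)/t^2$.
\end{theorem}

\begin{proof}
Let $B=\res_{K/\Q}A$ and let $\ell$ be admissible. Then $B$ has good reduction at $\ell$, and $|B(\F_\ell)|=n_\ell$. Let $p$ be any prime, and let $B^*=\prod_iB_i^{n_i}$ be as in Proposition \ref{extremal}. Applying Proposition \ref{maximal} to each $B_i$, we find that $n_\ell^2L(B,1)/\Omega(B^*)$ is an integer. As $\Omega(B^*)/\Omega(B)\in\Z_{(p)}$, the number $n_\ell^2L(B,1)/\Omega(B)$ lies in $\Z_{(p)}$. This holds for all $p$ and all admissible $\ell$.
\end{proof}

An approximation of the $L$-ratio with error less than $1/(2t^2)$ therefore determines it exactly. To use this one does not need to know the isogeny class, the endomorphism ring or a modular parametrization.

\subsection{The Birch and Swinnerton-Dyer conjecture}

If $L(A/K,1)\neq0$, the conjecture predicts that
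$$\frac{L(A/K,1)}{\Omega(A/K)}=\frac{|\Sh(A/K)|\cdot\prod_vc_v}{|A(K)_{\mathrm{tors}}|\cdot|A^\vee(K)_{\mathrm{tors}}|},$$
where the $c_v$ are the Tamagawa numbers. For elliptic curves over $\Q$, a proof of this formula has been announced in \cite{OAI}; we do not use it.

Both factors of the denominator divide $t$, because torsion injects under reduction at an admissible prime. Theorem \ref{mainthm} is thus the predicted bound for the denominator, with each torsion order replaced by its usual upper bound. It falls short of the prediction when $t$ is larger than these orders. It also gives no divisibility by the Tamagawa numbers, and it does not cover $\Q$-curves that are not strongly modular.

\section{Examples}\label{exs}

\subsubsection*{Example 1}
Let $E/\Q$ be the curve $X_1(11)$, given by $y^2+y=x^3-x^2$. Then $t=5$, and it is classical that $L(E,1)/\Omega(E)=1/25$. So the factor $t^2$ in Theorem \ref{mainthm} cannot be lowered in general.

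\subsubsection*{Example 2}
Let $f$ be a newform of level $29$ with quadratic character. It has $a_2(f)^2=-5$, and over $K=\Q(\sqrt{29})$ the surface $A_f$ is isogenous to the square of a $\Q$-curve $E$; see \cite[\S7.7]{Shi}. The prime $2$ is inert in $K$, and the Frobenius of $E$ at this prime has trace $a_2(f)^2-4\varepsilon_f(2)=-1$ and determinant $4$. The discriminant $-15$ is not a square modulo $29$, so $E$ has no $K$-isogeny of degree $29$. By Theorem \ref{quadratic}, there is an optimal parametrization by $X_1(29)$ whose Manin ideal is divisible by $\sqrt{29}$. Thus Conjecture \ref{glconj} is false.

\subsubsection*{Example 3}
Consider the six quadratic $\Q$-curves of \cite[section 11]{BF}; we take their Fourier coefficients and isogeny graphs from there. The number $n_\ell$ is the norm of $1-a_\ell(f)+\ell\varepsilon_f(\ell)$. In the table, $Q$ is the square of the greatest common divisor of the listed values of $n_\ell$, so it is a multiple of $t^2$. The column $Q_{\mathrm{BF}}$ gives the conditional bound of \cite[Theorem 10.1]{BF}. The last column gives a prime $p$ to which Theorem \ref{quadratic} iii) applies.

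\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Curve & $K$ & $m$ & Point counts & $Q$ & $Q_{\mathrm{BF}}$ & $p$\\ \hline\hline
1 & $\Q(\sqrt{22})$ & $-2$ & $n_3=36,\ n_5=24$ & $144$ & $972$ & $11$\\ \hline
2 & $\Q(\sqrt{-6})$ & $7$ & $n_7=36,\ n_{11}=196$ & $16$ & $16$ & $3$\\ \hline
3 & $\Q(\sqrt{34})$ & $2$ & $n_7=64,\ n_{19}=350$ & $4$ & $4$ & $17$\\ \hline
4 & $\Q(\sqrt{2})$ & $2$ & $n_3=14,\ n_{13}=164$ & $4$ & $4$ & none\\ \hline
5 & $\Q(\sqrt{109})$ & $-3$ & $n_3=25,\ n_5=36$ & $1$ & $28$ & $109$\\ \hline
6 & $\Q(\sqrt{17})$ & $-1$ & $n_3=13$ & $169$ & $244996258$ & $17$\\ \hline
\end{tabular}
\end{center}

The $L$-ratio in \cite{BF} is formed with the volume of the identity component of $E(K\otimes\R)$. It is $1$, $2$ or $4$ times ours, so $Q$ is a multiple of its denominator as well. The conclusions drawn in \cite{BF} from the numerical values of $L(E/K,1)$ are therefore independent of Conjecture \ref{glconj}.

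For the third curve the counterexample can be made explicit. The equation in \cite{BF} is globally minimal, which identifies $\lie\mathcal E$ with $\OO_K$. The element $v=17-3\sqrt{34}$ generates the prime above $17$. By Theorem \ref{quadratic} and \eqref{content}, $\pi_v$ is a parametrization with $\cc(\pi_v)=(v)$. The isogeny class consists of $E$ and $\n E$. If $\pi_v$ were not optimal, it would factor through $\mu_\nu$ or through multiplication by a prime, and $\cc(\pi_v)$ would be divisible by the prime above $2$ or by a rational prime. So $\pi_v$ is optimal, and its Manin ideal has norm $17$.

For the fourth curve, whose class also consists of $E$ and $\n E$, Conjecture \ref{glconj} is true. Let $\pi_v$ be optimal. Theorem \ref{unram} deals with the primes $p\geq5$. The prime $3$ is inert, and $v\notin3\lie\mathcal E$ by Theorem \ref{quadratic} i). For the prime $\p$ above $2$ we have $\p\lie\mathcal E=\sqrt m\lie\mathcal E$. If $\p$ divided $\cc(\pi_v)$, then $v$ would lie in this lattice, and $\pi_v$ would factor through $\mu_\nu$.

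\end{document}
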